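\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\newcommand{\G}{\mathfrak g}
\newcommand{\DG}{\widetilde{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\widetilde}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[Super KZ equations in category $\OO$]{Super Knizhnik-Zamolodchikov equations for arbitrary modules in category $\OO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

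\begin{abstract}
Let $\G$ be a Lie superalgebra of type $\mf{a,b,c}$ or $\mf d$. For any tensor product of modules in the full category $\OO$ and any weight, we identify all solutions of the super KZ equations with an explicit space of solutions of the KZ equations for a finite-dimensional classical Lie algebra of the same type. Singular solutions correspond exactly to singular solutions under a weak dominance condition on their weight alone. This removes the parabolic hypothesis from a theorem of Cao and Lam. With a contragredient Lie algebra as the target, the bijection of singular solutions holds for every weight and every symmetrizable contragredient Lie superalgebra. Trigonometric super KZ equations with an arbitrary Cartan parameter are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Knizhnik and Zamolodchikov \cite{KZ} found that the correlation functions of the Wess-Zumino-Novikov-Witten model satisfy a flat system of differential equations. The system makes sense for any Lie algebra or Lie superalgebra $\G$ with a nondegenerate even invariant form. If $\Omega$ is the Casimir symmetric tensor, $M=M_1\otimes\cdots\otimes M_\ell$ is a tensor product of $\G$-modules and $\kappa\in\C\setminus\{0\}$, the (super) KZ equations for an $M$-valued function $\psi$ read
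\begin{equation}\label{KZ}
\kappa\frac{\partial\psi}{\partial z_i}=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j}\,\psi,\qquad i=1,\ldots,\ell.
\end{equation}
A solution is called singular if the positive root vectors annihilate it. For Lie algebras, Schechtman and Varchenko \cite{SV} constructed solutions by hypergeometric integrals, and there is an extensive theory (see \cite{EFK}). It is therefore natural to ask which super KZ equations are equivalent to ordinary ones.

Cao and Lam \cite[Theorem 3.15, Corollary 3.17]{CaL} gave an answer for the modules reached by the super duality of \cite{CL,CLW1}. For $\G$ of type $\mf{a,b,c}$ or $\mf d$, they constructed a bijection from the singular solutions for $\G$ to the singular solutions for a classical Lie algebra of large rank. Their modules must be polynomial, up to a character, over the tail subalgebra $\gl(0|n)$. Cao, Cheong and Lam \cite[Theorem 1.3]{CCL1} extended the bijection to a parabolic category for $\gl(p+m|q+n)$ with Levi subalgebra $\gl(p|q)\oplus\gl(m|n)$. Related results on Gaudin models with unitarizable modules are in \cite{ChL,CCL2}. All of these works use parabolic categories. They do not cover, for instance, generic Verma modules over $\gl(m|n)$ or $\mf{osp}(2m|2n)$ with $m,n\ge2$.

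In this article the modules $M_i$ are arbitrary objects of the full BGG category $\OO$. For $\G$ of type $\mf{a,b,c}$ or $\mf d$, we construct a finite-dimensional classical Lie algebra $\G^\flat$ of the same type and modules $M_i^\flat$ in its category $\OO$. The module $M_i^\flat$ is irreducible when $M_i$ is. Theorem~\ref{all} identifies \emph{all} solutions of \eqref{KZ} of any given weight with the solutions for $\G^\flat$ of a corresponding weight that are singular for a Levi subalgebra. The singular solutions, for any Borel subalgebra, are cut out by explicit equations (Corollary~\ref{anyBorel}). Theorem~\ref{sing} gives a bijection between the full spaces of singular solutions when their weight satisfies the weak dominance condition \eqref{D}. This condition holds for generic weights, and it holds automatically for the modules of types $\mf{a,b,c,d}$ in \cite{CaL}. All the maps are products of odd root vectors and powers of $z_i-z_j$, and they work for every $\kappa\neq0$.

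We then let $\G$ be any symmetrizable contragredient Lie superalgebra, which includes $D(2,1;\alpha)$, $G(3)$ and $F(4)$. Theorem~\ref{contra} gives a bijection of singular solutions for every weight. Its target is a contragredient Lie algebra, in general of infinite dimension. We do not know whether \eqref{D} can be dropped from Theorem~\ref{sing} while keeping a classical target. Finally, Theorem~\ref{trig} brings in the trigonometric equations with any parameter in the Cartan subalgebra. In \cite[Section 4]{CaL} that parameter is determined by the weight.

The proof removes the odd indices one at a time. For a tail $\gl(0|1)$ the polynomiality hypothesis is no restriction, and category $\OO$ does not change when the next odd index is moved to the end. This way of alternating super duality with changes of Borel subalgebra was introduced by Cheng, Lam and Wang \cite{CLW2} to prove Brundan's conjecture on characters; see \cite{BW} for the ortho-symplectic case. Comparing Casimir tensors on truncations and moving solutions by odd root vectors are ideas of \cite{CaL}. Attaching tails to contragredient diagrams is due to Cheng, Kwon and Wang \cite{CKW}, who assume a super generalized Cartan matrix. We do not use the category equivalences of these papers. What we need in their place is proved directly, in finite rank, in Propositions~\ref{lift} and \ref{step}.

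Section~\ref{sec:pre} sets up the superalgebras and the truncation functors, and proves the lifting result. Section~\ref{sec:KZ} contains the theorems on the super KZ equations, and Section~\ref{sec:trig} deals with the trigonometric case.

\medskip
\noindent{\bf Notations.} We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. The ground field is $\C$, and modules are $\Z_2$-graded weight modules. We write $X^{\sing}_\mu$ for the space of vectors of weight $\mu$ in $X$ killed by all positive root vectors, and $L(\la)$ for the irreducible module of highest weight $\la$.

\section{Preliminaries}\label{sec:pre}

\subsection{Classical Lie superalgebras}\label{sub:cl}
Fix one of the types $\mf{a,b,c,d}$. An \emph{index set} is a finite totally ordered set $I=I_{\bar0}\sqcup I_{\bar1}$ of even and odd indices. If $|I_{\bar0}|=m$ and $|I_{\bar1}|=n$, let $\G(I)$ be
\[
\gl(m|n),\qquad \mf{osp}(2m+1|2n),\qquad \mf{spo}(2m|2n),\qquad \mf{osp}(2m|2n),
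\]
according to the type. For $n=0$ these are the classical Lie algebras. We use the supertrace form in type $\mf a$ and half of it otherwise. The superalgebra $\G(I)$ contains $\gl(I)$, with basis $E_{ij}$ $(i,j\in I)$, and the form restricts to the supertrace form of $\gl(I)$. The elements $E_i:=E_{ii}$ form a basis of the Cartan subalgebra. The dual basis satisfies $(\ep_i,\ep_j)=(-1)^{|i|}\delta_{ij}$, and we put $\nu_i:=\nu(E_i)$ for a weight $\nu$.

As in \cite{CaL}, the positive roots are the $\ep_i-\ep_j$ with $i<j$, together with all roots of the form $-\ep_i-\ep_j$, $-2\ep_i$ or $-\ep_i$. Their root vectors span $\n^+$. A subset $J\subset I$ gives a subalgebra $\G(J)\subset\G(I)$.

Let $\OO(I)$ be the category of finitely generated $\G(I)$-modules that are locally finite over $\n^+$. By the PBW theorem it suffices to ask for local finiteness over the even part of $\n^+$. Hence \emph{$\OO(I)$ depends only on the orders induced on $I_{\bar0}$ and on $I_{\bar1}$}. Every module in $\OO(I)$ is a finite direct sum of modules whose weights lie in a single coset of $\sum_i\Z\ep_i$, and \eqref{KZ} splits accordingly. We always assume that our modules are nonzero and of this kind.

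The following lemma on odd reflections is well known (cf. \cite{CW}).

\begin{lem}\label{odd}
Let $i<j$ be adjacent indices of opposite parity, let $\alpha=\ep_i-\ep_j$, and let $I^s$ be $I$ with $i$ and $j$ interchanged.
\begin{itemize}
\item[(i)] If $\mu_i+\mu_j\ne0$, then in any module $E_{ji}$ maps the $I$-singular vectors of weight $\mu$ bijectively to the $I^s$-singular vectors of weight $\mu-\alpha$.
\item[(ii)] The $I^s$-highest weight of $L(\la)$ is $\la-\alpha$ if $\la_i+\la_j\ne0$, and is $\la$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The two positive systems differ only in $\pm\alpha$. Their common part spans a subalgebra $\mf m$ normalized by $E_{ij}$ and $E_{ji}$, so these two elements act on the $\mf m$-invariants. They square to zero and their anticommutator is $E_i+E_j$. Hence $(\mu_i+\mu_j)^{-1}E_{ij}$ is the inverse in (i). If $\la_i+\la_j=0$ and $v\in L(\la)$ is a highest weight vector, then $E_{ji}v$ is $I$-singular and therefore zero. This gives (ii).
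\end{proof}

\subsection{Contragredient Lie superalgebras}\label{sub:con}
Let $\h$ be a finite-dimensional space with a nondegenerate symmetric form, and let $h_\gamma\in\h$ correspond to $\gamma\in\h^*$. Let $\Pi\subset\h^*$ be a linearly independent set whose elements are given parities. Consider the Lie superalgebra generated by the abelian subalgebra $\h$ and elements $e_\alpha,f_\alpha$ $(\alpha\in\Pi)$ of weights $\pm\alpha$ and of the parity of $\alpha$, with $[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha$. Its quotient by the largest ideal meeting $\h$ trivially is the symmetrizable contragredient Lie superalgebra $\G(\h,\Pi)$. No integrality is assumed. We use these standard facts (see \cite[Chapters 1, 2]{K} and \cite[Chapter 5]{M}).
\begin{itemize}
\item[(C1)] The form on $\h$ extends to a nondegenerate even supersymmetric invariant form. Conversely, a Lie superalgebra containing $\h$, generated by $\h$ and elements with the relations above, and carrying such a form, is $\G(\h,\Pi)$.
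\item[(C2)] For $\Pi'\subset\Pi$, the sum of $\h$ and the root spaces of the roots in $\Z\Pi'$ is $\G(\h,\Pi')$.
\item[(C3)] The relations defining $\n^\pm$, and the pairing between $\n^+$ and $\n^-$, depend only on the parities and the Gram matrix of $\Pi$.
\end{itemize}
Over $\G(\h,\Pi)$ we consider modules with finite-dimensional weight spaces whose weights lie in $\la-\Z_+\Pi$ for some $\la$. We call such a module \emph{bounded by $\la$}.

\subsection{Truncation functors}\label{sub:tr}
Let $k\in\Z_+$, and let $W=\{0<1<\cdots<k\}$ be the index set in which only $0$ is odd. Let $\gl(k)\subset\gl(W)$ be spanned by the $E_{ab}$ with $a,b\ge1$. Let $\DG$ be a classical or contragredient Lie superalgebra with the following property.
\begin{itemize}
\item[(H)] There is a decomposition $\DG=\mf u^-\oplus(\mf k\oplus\gl(W))\oplus\mf u^+$. Here $\mf k$ and $\gl(W)$ are commuting orthogonal subalgebras, and the form on $\gl(W)$ is the supertrace form. The Cartan subalgebra is spanned by its intersection with $\mf k$ and by $E_0,\ldots,E_k$. The positive part of $\DG$ is spanned by its intersection $\n^+_{\mf k}$ with $\mf k$, the $E_{ab}$ with $a<b$, and $\mf u^+$. Each $\mf u^{\mp}$ is a sum of root spaces whose roots $\beta$ satisfy $\pm(\beta_0,\ldots,\beta_k)\in\Z_+^{k+1}\setminus\{0\}$.
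\end{itemize}
In particular, $\mf u^\pm$ are subalgebras normalized by $\mf k\oplus\gl(W)$. Define two subalgebras, with the positive roots inherited from $\DG$:
\[
\G':=\mf k\oplus\C E_0\oplus\bigoplus_{\beta_1=\cdots=\beta_k=0}(\mf u^-\oplus\mf u^+)_\beta,\qquad
\G'':=\mf k\oplus\gl(k)\oplus\bigoplus_{\beta_0=0}(\mf u^-\oplus\mf u^+)_\beta.
\]
We write their weights as $(\nu;\nu_0)$ and $(\nu;\nu_1,\ldots,\nu_k)$, where $\nu$ is the restriction to $\mf k$.

If $J$ is an index set and $(J,W)$ is the concatenation, then $\DG=\G(J,W)$ satisfies (H) with $\mf k=\G(J)$. In this \emph{classical case}, $\G'=\G(J,0)$ and $\G''=\G(J,1,\ldots,k)$.

A $\DG$-module $X$ has \emph{charge} $d\in\C$ if its weights satisfy $\nu_0-d\in\Z_+$ and $\nu_a+d\in\Z_+$ for $1\le a\le k$. For such $X$ put
\[
T'X:=\bigoplus_{\nu_1=\cdots=\nu_k=-d}X_\nu,\qquad T''X:=\bigoplus_{\nu_0=d}X_\nu.
\]
These are modules over $\G'$ and $\G''$, respectively. Charges add under tensor products, and $T'$ and $T''$ commute with tensor products.

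\begin{lem}\label{trunc}
Let $X$ have charge $d$.
\begin{itemize}
\item[(i)] A root vector of weight $\beta$ kills $T'X$ if $\beta_a<0$ for some $a\ge1$. It kills $T''X$ if $\beta_0<0$.
\item[(ii)] If $R\subset T'X$ is a $\G'$-submodule, then $T'(U(\DG)R)=R$. The same holds for $T''$ and $\G''$. Hence $T''X$ is irreducible or zero if $X$ is irreducible, and it is noetherian if $X$ is.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the lower bounds on the weights. For (ii), grade $\DG$ by $\mathrm{ad}(E_1+\cdots+E_k)$:
\begin{equation}\label{grading}
\DG=\DG^{<0}\oplus\DG^0\oplus\DG^{>0},\qquad \DG^0=\G'\oplus\gl(k).
\end{equation}
The two summands of $\DG^0$ commute, by the sign condition in (H). By (i), $\DG^{<0}$ kills $R$ and $E_{ab}$ acts on $R$ as $-d\delta_{ab}$ for $a,b\ge1$. Thus $U(\DG)R=U(\DG^{>0})R$, whose truncation is $R$. For $T''$ use the grading by $\mathrm{ad}\,E_0$, whose degree zero part is $\G''\oplus\C E_0$.
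\end{proof}

\subsection{Lifting of modules}
Put $\xi_a:=E_{a0}$ and $\eta_a:=E_{0a}$ for $1\le a\le k$. The $\xi_a$ anticommute with each other, and so do the $\eta_a$.

\begin{lem}\label{ext}
Let $v$ be a vector in a $\gl(W)$-module, and let the indices $a,b$ run over $1,\ldots,r$ for some $r\le k$. Let $\omega$ be homogeneous of degree $j$ in the exterior algebra on $r$ generators, with odd derivations $\partial_a$.
\begin{itemize}
\item[(i)] If $\eta_av=0$, $E_0v=(d+p)v$ and $E_{ab}v=-d\delta_{ab}v$, then
\[
\eta_a\,\omega(\xi)v=(p-j+1)(\partial_a\omega)(\xi)v.
\]
\item[(ii)] If $\xi_av=0$, $E_0v=dv$ and $E_{ab}v=(1-d)\delta_{ab}v$, then
\[
\xi_a\,\omega(\eta)v=j\,(\partial_a\omega)(\eta)v.
\]
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $j$ and the relation $\xi_a\eta_b+\eta_b\xi_a=E_{ab}+\delta_{ab}E_0$. In (i), $E_{ab}$ acts on $\omega(\xi)v$ through $\xi_a\partial_b-d\delta_{ab}$, and $E_0$ acts by $d+p-j$. So
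\[
\eta_b\xi_a\omega v=\big((p-j)\delta_{ab}+\xi_a\partial_b-(p-j+1)\xi_a\partial_b\big)\omega v=(p-j)\,\partial_b(\xi_a\omega)v.
\]
In (ii), $E_{ab}$ acts through $(1-d)\delta_{ab}-\eta_b\partial_a$, and $E_0$ acts by $d+j$. So
\[
\xi_a\eta_b\omega v=\big((j+1)\delta_{ab}-\eta_b\partial_a-j\eta_b\partial_a\big)\omega v=(j+1)\,\partial_a(\eta_b\omega)v.\qedhere
\]
\end{proof}

Let $M$ be a $\G'$-module on which the eigenvalues of $E_0$ lie in $d+\Z_+$. In the notation of \eqref{grading}, make $M$ a $\DG^{\le0}$-module by letting $\DG^{<0}$ act as zero and $E_{ab}\in\gl(k)$ as $-d\delta_{ab}$. Submodules of $U(\DG)\otimes_{U(\DG^{\le0})}M$ are graded by $E_1+\cdots+E_k$, so there is a largest one meeting $M$ trivially. Let $\w M$ be the quotient by it.

\begin{prop}\label{lift}
The module $\w M$ has charge $d$, and $T'\w M=M$.
\end{prop}

\begin{proof}
It suffices to find a module of charge $d$ whose truncation $T'$ is $M$ and generates it. By Lemma~\ref{trunc}(i), such a module is a quotient of the induced module by a submodule meeting $M$ trivially. It therefore maps onto $\w M$.

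Let $\mf p=\mf k\oplus\gl(W)\oplus\mf u^+$ and $\mf q=\mf p\cap\DG^{\le0}$. The $\xi_a$ span a complement to $\mf q$ in $\mf p$, so
\[
K:=U(\mf p)\otimes_{U(\mf q)}M=\Lambda(\xi_1,\ldots,\xi_k)\otimes M.
\]
Let $K^-$ be the sum of the eigenspaces of $E_0$ in $K$ with eigenvalues in $d-\N$. The only root vectors of $\mf p$ that raise $E_0$ are the $\eta_a$, and they raise it by $1$. The $(d-1)$-eigenspace is spanned by vectors $\omega(\xi)v$ with $E_0v=(d+p)v$ and $\deg\omega=p+1$. Lemma~\ref{ext}(i) shows that the $\eta_a$ kill these vectors. Hence $K^-$ is a $\mf p$-submodule, and $K^-\cap M=0$.

By the sign condition in (H), the module
\[
X:=U(\DG)\otimes_{U(\mf p)}(K/K^-)=U(\mf u^-)\otimes(K/K^-)
\]
has charge $d$. It is generated by $M$, and
\[
T'X=U(\mf u^-\cap\G')\otimes M\cong U(\G')\otimes_{U(\mf p\cap\G')}M.
\]
Let $R$ be the kernel of the action map from this $\G'$-module onto $M$. By Lemma~\ref{trunc}(ii), $X/U(\DG)R$ has the required properties.
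\end{proof}

We set $F(M):=T''\w M$. This is a $\G''$-module.

\begin{lem}\label{F}
\begin{itemize}
\item[(i)] If $M=L(\nu;d)$, then $F(M)=L(\nu;-d,\ldots,-d)$.
\item[(ii)] In the classical case, let $M\in\OO(J,0)$. Then $E_0$ has an eigenvalue $d$ on $M$ such that all its eigenvalues lie in $d+\Z_+$. For this $d$, $F(M)$ is a nonzero module in $\OO(J,1,\ldots,k)$ with weights in a single coset.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every nonzero submodule of $\w M$ meets $M$, so $\w M$ is irreducible. The highest weight vector of $M$ lies in $T''\w M$, and it is singular for $\DG$ by Lemma~\ref{trunc}(i). Now apply Lemma~\ref{trunc}(ii).

(ii) The module $M$ is generated by a finite-dimensional subspace stable under the Borel subalgebra, and negative roots of $\G'$ satisfy $\beta_0\in\Z_+$. This gives $d$. The same subspace generates $\w M$ and is stable under the Borel subalgebra of $\DG$. So $\w M$ lies in $\OO(J,W)$, has weights in a single coset, and is noetherian. By Lemma~\ref{trunc}(ii), $F(M)$ is finitely generated. It inherits local finiteness from $\w M$, and it contains the $d$-eigenspace of $M$.
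\end{proof}

\section{Super Knizhnik-Zamolodchikov equations}\label{sec:KZ}

\subsection{Casimir symmetric tensors}\label{sub:cas}
Let $\{x_s\}$ be a basis of root vectors of $\n^+$, and let $\{x^s\}\subset\n^-$ satisfy $(x_s,x^t)=\delta_{st}$. Let $\Omega_\h$ act on a tensor product of vectors of weights $\nu,\nu'$ by $(\nu,\nu')$. The Casimir symmetric tensor is
\[
\Omega=\Omega_\h+\sum_s\big(x^s\otimes x_s+(-1)^{|x_s|}x_s\otimes x^s\big).
\]
It is the canonical tensor of the form, so it does not depend on the Borel subalgebra. The operators $\Omega^{(ij)}$ on $M=M_1\otimes\cdots\otimes M_\ell$ are well defined for the modules we consider, and they commute with the diagonal action.

Fix a nonempty connected and simply connected open set $U\subset\C^\ell$ on which the $z_i$ are distinct. For a finite-dimensional subspace $V\subset M$ stable under all $\Omega^{(ij)}$, let $\KZ(V)$ be the space of holomorphic solutions $U\to V$ of \eqref{KZ}. Thus $\KZ(M_\mu)$ consists of all solutions of weight $\mu$, and $\KZ(M_\mu^\sing)$ of the singular ones.

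Let $V,V'$ be two such spaces, possibly for different superalgebras. A linear bijection $\Theta:V\to V'$ is a \emph{KZ isomorphism with shift $(c_{ij})$} if $\Omega^{(ij)}\Theta=\Theta(\Omega^{(ij)}+c_{ij})$ for all $i<j$. In that case, for every $\kappa\ne0$,
\begin{equation}\label{bij}
\KZ(V)\longrightarrow\KZ(V'),\qquad\psi\longmapsto\prod_{i<j}(z_i-z_j)^{c_{ij}/\kappa}\,\Theta\psi
\end{equation}
is a linear isomorphism, as one sees by differentiating. Shifts add under composition.

\subsection{Removing one odd index}
Assume (H). Let $X=X_1\otimes\cdots\otimes X_\ell$, where $X_i$ has charge $d_i$, and put $d=\sum_id_i$. Denote the Casimir tensors of $\DG,\G',\G''$ by $\w\Omega,\Omega',\Omega''$. The next lemma follows the pattern of \cite[Lemma 3.11]{CaL}.

\begin{lem}\label{cas}
On $T'X$ we have $\w\Omega^{(ij)}=\Omega'^{(ij)}+kd_id_j$. On $T''X$ we have $\w\Omega^{(ij)}=\Omega''^{(ij)}-d_id_j$.
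\end{lem}

\begin{proof}
If a root $\beta$ of $\DG$ is not a root of $\G'$, then $\beta_a\ne0$ for some $a\ge1$. By Lemma~\ref{trunc}(i), a tensor product of root vectors of weights $\beta$ and $-\beta$ then kills $T'X_i\otimes T'X_j$. The only other term of $\w\Omega-\Omega'$ is $\sum_{a\ge1}E_a\otimes E_a$, which acts by $kd_id_j$. For $T''$ the argument is the same, and the remaining term is $-E_0\otimes E_0$.
\end{proof}

For $0\le p\le k$, put $Y_p:=\xi_1\cdots\xi_p$ and $Z_p:=\frac1{p!}\eta_p\cdots\eta_1$. To a weight $\mu=(\nu;d+p)$ of $\G'$ attach the following weight of $\G''$:
\[
\mu'':=(\nu;\underbrace{1-d,\ldots,1-d}_{p},\underbrace{-d,\ldots,-d}_{k-p}).
\]

\begin{prop}\label{step}
Let $\mu=(\nu;d+p)$ with $0\le p\le k$.
\begin{itemize}
\item[(i)] $Y_p$ is a KZ isomorphism, with shift $((k+1)d_id_j)$, from $(T'X)_\mu$ onto the space of vectors in $(T''X)_{\mu''}$ killed by all $E_{ab}$ with $1\le a<b\le k$. Its inverse is $Z_p$, and it commutes with the even part of $\mf k$.
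\item[(ii)] $Y_p$ maps $(T'X)_\mu^\sing$ onto $(T''X)_{\mu''}^\sing$.
\item[(iii)] Let $\gamma=(\nu';d+q)$ with $0\le q\le k$, and let $u\in U(\G')$ have weight $\gamma-\mu$. There is $u''\in U(\G'')$ of weight $\gamma''-\mu''$ such that $Y_qu=u''Y_p$ on $(T'X)_\mu$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $v\in(T'X)_\mu$. By Lemma~\ref{trunc}(i), it satisfies the hypotheses of Lemma~\ref{ext}(i) with $r=k$. The vector $Y_pv$ lies in $(T''X)_{\mu''}$. For $a<b$, the element $E_{ab}$ acts on it through $\xi_a\partial_b$ and so kills it. Applying $\eta_1,\ldots,\eta_p$ in turn produces the factors $1,2,\ldots,p$. Thus $Z_pY_pv=v$.

Conversely, let $w\in(T''X)_{\mu''}$ be killed by the $E_{ab}$ with $1\le a<b$. The root vectors of $\gl(k)$ act locally nilpotently, because the coordinates of the weights are bounded below. For $a<b\le p$, the vector $w$ is a highest weight vector of weight zero for the corresponding $\mf{sl}(2)$. Hence $E_{ba}w=0$. Also $\xi_aw=0$ by Lemma~\ref{trunc}(i). Lemma~\ref{ext}(ii) with $r=p$ gives $Y_pZ_pw=w$, and $Z_pw\in(T'X)_\mu$ by its weight.

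Finally, $Y_p$ commutes with $\w\Omega^{(ij)}$, so Lemma~\ref{cas} gives the shift. The last assertion follows from $[\mf k,\gl(W)]=0$.

(ii) The subalgebra $\mf m=\n_{\mf k}^++\mf u^+$ is normalized by $\gl(W)$, so $Y_p$ and $Z_p$ preserve $X^{\mf m}$. The root vectors of $\mf u^+$ outside $\G'$ kill $T'X$, and those outside $\G''$ kill $T''X$. Therefore a vector of $T'X$ is $\G'$-singular exactly when it lies in $X^{\mf m}$. A vector of $T''X$ is $\G''$-singular exactly when it lies in $X^{\mf m}$ and is killed by the $E_{ab}$ with $1\le a<b$. Now use (i).

(iii) The element $Y_quZ_p$ commutes with $E_0$. Expand it in a PBW basis whose factors are ordered as follows: root vectors with $\beta_0>0$, elements of $\G''$, then $E_0$, then root vectors with $\beta_0<0$. Monomials with a factor of the last kind kill $T''X$. The other monomials have no factor of the first kind. Replacing $E_0$ by $d$ in them gives an element $u''\in U(\G'')$ that acts on $T''X$ as $Y_quZ_p$ does. Since $Z_pY_p=1$ on $(T'X)_\mu$, the claim follows.
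\end{proof}

\subsection{All solutions for classical Lie superalgebras}\label{sub:all}
Let $I=(I_{\bar0},o_1,\ldots,o_n)$, where $m$ even indices precede the odd indices $o_1<\cdots<o_n$. Let $\G=\G(I)$, let $M_1,\ldots,M_\ell\in\OO(I)$ be arbitrary, and let $M=M_1\otimes\cdots\otimes M_\ell$. Given $k_n,\ldots,k_1\in\Z_+$, let $B_b$ be an ordered set of $k_b$ new even indices, and put
\[
I[b]:=(I_{\bar0},B_n,\ldots,B_{b+1},o_1,\ldots,o_b),\qquad s_b:=k_n+\cdots+k_{b+1}\qquad(0\le b\le n).
\]
Then $I[n]=I$, and $\G^\flat:=\G(I[0])$ is the Lie algebra $\gl(N)$, $\mf{so}(2N+1)$, $\mf{sp}(2N)$ or $\mf{so}(2N)$, with $N=m+s_0$.

We define $M_i[b]\in\OO(I[b])$ by descending induction, starting from $M_i[n]=M_i$. In \emph{step $b$} we take
\[
\DG=\G(I[b],B_b),\qquad W=(o_b,B_b).
\]
Then $\G'=\G(I[b])$. The superalgebra $\G''$ is $\G(I[b-1])$, except that $B_b$ comes after $o_1,\ldots,o_{b-1}$ in its order. By Subsection~\ref{sub:cl}, the two orders define the same category $\OO$. Let $d_{i,b}$ be the number $d$ of Lemma~\ref{F}(ii) for $M_i[b]$, and set $M_i[b-1]:=F(M_i[b])$. We write $Y_p^{[b]}$ for the operator $Y_p$ on the tensor product of the lifts of the $M_i[b]$. Finally, put
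\begin{gather*}
M_i^\flat:=M_i[0],\qquad M^\flat:=M_1^\flat\otimes\cdots\otimes M_\ell^\flat,\\
d_b:=\sum_{i=1}^\ell d_{i,b},\qquad c_{ij}:=\sum_{b=1}^n(k_b+1)\,d_{i,b}\,d_{j,b}.
\end{gather*}
The number $d_{i,b}$ depends only on $M_i$ and $k_n,\ldots,k_{b+1}$. So $k_b$ may be chosen after $d_b$ is known.

\begin{thm}\label{all}
Let $\Lambda$ be a nonempty finite set of weights of $M$. Choose $k_n,\ldots,k_1$ successively so that $k_b\ge\mu_{o_b}-d_b$ for all $\mu\in\Lambda$. For $\mu\in\Lambda$, the numbers $p_b:=\mu_{o_b}-d_b$ lie in $\Z_+$. Let $\mu^\flat$ be the weight that agrees with $\mu$ on $I_{\bar0}$, equals $1-d_b$ on the first $p_b$ indices of $B_b$, and equals $-d_b$ on the rest of $B_b$. Let $V^\flat_\mu\subset M^\flat_{\mu^\flat}$ be the subspace killed by the positive root vectors of $\bigoplus_b\gl(B_b)$.
\begin{itemize}
\item[(i)] The map $\Theta_\mu:=Y^{[1]}_{p_1}\cdots Y^{[n]}_{p_n}:M_\mu\to V^\flat_\mu$ is a KZ isomorphism with shift $(c_{ij})$. Hence \eqref{bij} is an isomorphism $\KZ(M_\mu)\cong\KZ(V^\flat_\mu)$.
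\item[(ii)] If $\mu,\gamma\in\Lambda$ and $u\in U(\G)$ has weight $\gamma-\mu$, then there is $u^\flat\in U(\G^\flat)$ with $\Theta_\gamma u=u^\flat\Theta_\mu$ on $M_\mu$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mu[b]$ agree with $\mu^\flat$ on the even indices of $I[b]$ and with $\mu$ on $o_1,\ldots,o_b$. Let $V[b]$ be the space of vectors of weight $\mu[b]$ in $\bigotimes_iM_i[b]$ killed by the positive root vectors of $\gl(B_c)$ for all $c>b$. Thus $V[n]=M_\mu$ and $V[0]=V_\mu^\flat$.

Suppose that $V[b]\cong M_\mu$ has been shown. Then $\mu[b]$ is a weight, so $p_b\in\Z_+$. By Proposition~\ref{lift}, we may apply Proposition~\ref{step} to the lifts of the $M_i[b]$. It shows that $Y_{p_b}^{[b]}$ maps the whole weight space of weight $\mu[b]$ bijectively to the $\gl(B_b)$-singular vectors of weight $\mu[b-1]$. For $c>b$, the subalgebra $\gl(B_c)$ lies in the even part of $\mf k$ and so commutes with this map. We obtain a KZ isomorphism $V[b]\to V[b-1]$ with shift $((k_b+1)d_{i,b}d_{j,b})$.

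Neither weight spaces nor the Casimir tensor depend on the order of the indices, so the induction continues. This proves (i). Part (ii) follows by applying Proposition~\ref{step}(iii) at each step.
\end{proof}

\begin{cor}\label{anyBorel}
Take any Borel subalgebra of $\G$ containing the Cartan subalgebra, with positive root vectors $e_\alpha$, and any weight $\mu$ of $M$. Let $\Lambda$ consist of $\mu$ and those $\mu+\alpha$ that are weights of $M$. Then \eqref{bij} identifies the solutions of weight $\mu$ that are singular for this Borel subalgebra with
\[
\{\psi\in\KZ(V^\flat_\mu)\mid e_\alpha^\flat\psi=0\text{ whenever }\mu+\alpha\in\Lambda\}.
\]
\end{cor}

\begin{proof}
If $\mu+\alpha\notin\Lambda$, then $e_\alpha$ kills $M_\mu$. Otherwise use Theorem~\ref{all}(ii) and the injectivity of $\Theta_{\mu+\alpha}$.
\end{proof}

\subsection{Singular solutions for classical Lie superalgebras}
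We keep the notation of Subsection~\ref{sub:all}. Consider the following condition on a weight $\mu$:
\begin{equation}\label{D}
\mu_{o_a}-\mu_{o_b}+b-a\notin-\N\qquad\text{for all }1\le a<b\le n.
\end{equation}
It is empty for $n\le1$, and it holds if the differences $\mu_{o_a}-\mu_{o_b}$ are not integers. It also holds for every singular weight when the $M_i$ are locally finite over $\gl(0|n)$, since then $\mu_{o_a}-\mu_{o_b}\in\Z_+$. This includes the modules of \cite{CaL}.

\begin{thm}\label{sing}
Let $M_1,\ldots,M_\ell\in\OO(I)$ be arbitrary. Let $\mu$ satisfy \eqref{D}, with $M_\mu^\sing\ne0$. For $b=n,\ldots,1$ define successively
\[
k_b:=\mu_{o_b}-d_b-s_b.
\]
Then $k_b\in\Z_+$. Let $\mu^\natural$ agree with $\mu$ on $I_{\bar0}$ and equal $b-d_b$ on every index of $B_b$. Let $\Phi_b:=\prod_{a\le b}\prod_{t\in B_b}E_{t,o_a}$, acting on the tensor product of the lifts in step $b$. Then $\Phi_1\cdots\Phi_n$ is a KZ isomorphism from $M_\mu^\sing$ to $(M^\flat)_{\mu^\natural}^\sing$ with shift $(c_{ij})$. Hence
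\[
\KZ(M_\mu^\sing)\longrightarrow\KZ\big((M^\flat)^\sing_{\mu^\natural}\big),\qquad
\psi\longmapsto\prod_{i<j}(z_i-z_j)^{c_{ij}/\kappa}\,\Phi_1\cdots\Phi_n\psi
\]
is a linear isomorphism for every $\kappa\ne0$.
\end{thm}

\begin{proof}
The factors of $\Phi_b$ anticommute, so their order affects only a sign. Let $S[b]$ be the space of $I[b]$-singular vectors in $\bigotimes_iM_i[b]$ whose weight agrees with $\mu^\natural$ on the even indices and equals $\mu_{o_a}-s_b$ on $o_a$ for $a\le b$. Thus $S[n]=M_\mu^\sing$. We assume that $S[b]\ne0$ and show that $\Phi_b$ maps it bijectively to $S[b-1]$.

The eigenvalue of $E_{o_b}$ on $S[b]$ is $d_b+k_b$, so $k_b\in\Z_+$. Apply Proposition~\ref{step}(ii) with $p=k=k_b$. It shows that $\prod_{t\in B_b}E_{t,o_b}$ maps $S[b]$ bijectively to a singular weight space for the order $(\ldots,o_1,\ldots,o_{b-1},B_b)$. The new weight equals $1-d_b$ on all of $B_b$.

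Now move $o_{b-1}$ to the right across $B_b$, one index at a time. Then do the same with $o_{b-2}$, and so on down to $o_1$. Each use of Lemma~\ref{odd}(i) lowers the coordinate of the odd index by $1$ and raises that of the even index by $1$. When $o_a$ meets the $r$th index of $B_b$, the two coordinates are therefore
\[
\mu_{o_a}-s_b-(r-1)\qquad\text{and}\qquad b-a-d_b.
\]
By the definition of $k_b$, their sum is
\[
(\mu_{o_a}-\mu_{o_b}+b-a)+(k_b-r+1).
\]
Since $1\le r\le k_b$, this is nonzero by \eqref{D}. So each reflection is a bijection of singular weight spaces. It is given by an element of $\G''$, which commutes with the $\Omega''^{(ij)}$.

At the end the order is $I[b-1]$. The weight equals $b-d_b$ on $B_b$ and $\mu_{o_a}-s_{b-1}$ on $o_a$. We have reached $S[b-1]$, by the map $\pm\Phi_b$, with shift $((k_b+1)d_{i,b}d_{j,b})$.
\end{proof}

The next proposition applies to any choice of $k_n,\ldots,k_1$.

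\begin{prop}\label{hw}
If $M_i$ is irreducible, then so is $M_i^\flat$. Its highest weight is computed by applying Lemmas~\ref{F}(i) and \ref{odd}(ii) at each step. If $M_i=L(\la)$ and
\begin{equation}\label{anti}
\la_{o_a}-\la_{o_b}+b-a\notin\N\qquad\text{for all }a<b,
\end{equation}
then $d_{i,b}=\la_{o_b}-s_b$. In this case the highest weight $\la^\flat$ of $M_i^\flat$ agrees with $\la$ on $I_{\bar0}$ and equals $b-1-d_{i,b}$ on $B_b$.
\end{prop}

\begin{proof}
The first two assertions follow from the lemmas cited. Assume \eqref{anti}, and suppose that the $I[b]$-highest weight of $M_i[b]$ equals $\la_{o_a}-s_b$ on $o_a$ for $a\le b$. Then $d_{i,b}=\la_{o_b}-s_b$, and Lemma~\ref{F}(i) puts the value $-d_{i,b}$ on $B_b$. Reorder the indices as in the preceding proof. When $o_a$ meets the $r$th index of $B_b$, the sum of the two coordinates is $\la_{o_a}-\la_{o_b}+b-a-r\ne0$. So every reflection changes the weight. The final coordinates are $b-1-d_{i,b}$ on $B_b$ and $\la_{o_a}-s_{b-1}$ on $o_a$.
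\end{proof}

\begin{rem}
In Theorem~\ref{sing}, suppose that $M_i=L(\la^i)$ and that each $\la^i$ satisfies \eqref{anti}. This is the case for generic Verma modules. Then $s_{b-1}=\ell s_b+\mu_{o_b}-\sum_i\la^i_{o_b}$, and so
\[
N=m+\sum_{b=1}^n\ell^{\,b-1}\Big(\mu_{o_b}-\sum_{i=1}^\ell\la^i_{o_b}\Big).
\]
For example, take $\G=\gl(2|2)$, generic $\la^i$, $\ell\ge2$ and $\mu=\sum_i\la^i-(\ep_1-\ep_{o_2})$. Then $\G^\flat=\gl(\ell+2)$, and
\begin{gather*}
\la^{\flat}=(\la_1,\la_2,1-\la_{o_2},1-\la_{o_1},\ldots,1-\la_{o_1})\quad\text{for each }\la=\la^i,\\
\mu^\natural=\sum_i(\la^i)^\flat+(-1,0,2-\ell,1,\ldots,1).
\end{gather*}
For $n\ge2$, our $\G^\flat$ and $M_i^\flat$ in general differ from those of \cite{CaL}, even where both constructions apply.
\end{rem}

\begin{rem}
The case $m=0$ is a statement about Lie algebras. It turns the KZ equations with parameter $-\kappa$ for $\gl(n)$ or $\mf{sp}(2n)$ into KZ equations with parameter $\kappa$ for $\gl(N)$ or $\mf{so}(2N)$, respectively. The proofs also apply without change to the type $\mf b^\bullet$ of \cite{CaL}, where the target is $\mf{osp}(1|2N)$. Those superalgebras are of type $\mf b$ for the opposite form, so Theorem~\ref{all} gives a Lie algebra target for them too.
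\end{rem}

\subsection{KZ equations for contragredient Lie superalgebras}
Let $\G=\G(\h,\Pi)$, and let $M_i$ be any module bounded by $\la^i$. Let
\[
\mu=\sum_i\la^i-\sum_{\alpha\in\Pi}p_\alpha\alpha
\]
be a weight of $M=M_1\otimes\cdots\otimes M_\ell$. For each odd $\alpha\in\Pi$, choose an integer $k_\alpha\ge\max(p_\alpha,1)$. Enlarge $\h^*$ orthogonally by orthonormal vectors $\theta_\alpha,\ep_{\alpha,1},\ldots,\ep_{\alpha,k_\alpha}$, and replace $\alpha$ by the \emph{even} simple roots
\[
\alpha+\theta_\alpha-\ep_{\alpha,1},\qquad \ep_{\alpha,t}-\ep_{\alpha,t+1}\quad(1\le t<k_\alpha).
\]
Call the roots of the second kind \emph{tail roots}. The new data define a contragredient Lie algebra $\G^\sharp$. Put
\[
\mu^\sharp:=\mu-\sum_{\alpha\text{ odd}}\ \sum_{t=1}^{p_\alpha}(\theta_\alpha-\ep_{\alpha,t}).
\]

\begin{thm}\label{contra}
There are $\G^\sharp$-modules $M_i^\sharp$ bounded by $\la^i$ with the following property. Put $M^\sharp=\bigotimes_iM_i^\sharp$. There is a KZ isomorphism with shift zero from $M_\mu$ onto the subspace of $M^\sharp_{\mu^\sharp}$ killed by the root vectors of the tail roots. It induces an isomorphism
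\[
\KZ(M_\mu^\sing)\cong\KZ\big((M^\sharp)^\sing_{\mu^\sharp}\big).
\]
If $M_i=L(\la^i)$, then $M_i^\sharp$ is the irreducible $\G^\sharp$-module of highest weight $\la^i$.
\end{thm}

\begin{proof}
We replace one odd simple root $\alpha$, and write $k,p,\theta,\ep_t$ without the subscript $\alpha$.

First enlarge $\h^*$ orthogonally by two orthogonal vectors $\theta$ and $\ep_0$ of square lengths $1$ and $-1$. The vector $\zeta=\theta-\ep_0$ is isotropic and orthogonal to $\h^*$. Replacing $\alpha$ by the odd root $\alpha'=\alpha+\zeta$ gives data $(\h',\Pi')$ with the same Gram matrix. Replace each weight $\nu=\la^i-\sum_\beta q_\beta\beta$ of $M_i$ by $\nu-q_\alpha\zeta$, and let the generators $e_\beta,f_\beta$ act as before. No inner product of weights or roots changes. So by (C3), $M_i$ becomes a $\G(\h',\Pi')$-module, with the same operators $\Omega^{(ij)}$ and the same singular vectors. The $\ep_0$-coordinates of its weights lie in $\Z_+$, and $\mu$ becomes $\mu-p\zeta$.

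Next adjoin orthonormal vectors $\ep_1,\ldots,\ep_k$. Adjoin also the odd simple root $\ep_0-\ep_1$ and the even simple roots $\ep_t-\ep_{t+1}$ for $1\le t<k$. Let $\DG$ be the resulting contragredient Lie superalgebra, and let $E_a$ be the element of its Cartan subalgebra that gives the $\ep_a$-coordinate. We verify (H).

Grade $\DG$ by $\mathrm{ad}(E_0+\cdots+E_k)$. The generators $f_{\alpha'}$ and $e_{\alpha'}$ have degrees $1$ and $-1$, and the other generators have degree $0$. By (C1) and (C2), the degree zero part is $\mf l=\mf k\oplus\gl(W)$, where $\mf k=\G(\h\oplus\C h_\theta,\Pi\setminus\{\alpha\})$. Let $\mf u^-$ and $\mf u^+$ be the parts of positive and of negative degree. They are generated by the components $\mf u^\mp_1$ of degree $\pm1$, and these are generated over $\mf l$ by $f_{\alpha'}$ and $e_{\alpha'}$.

A proper $\mf l$-submodule of $\mf u_1^-$ does not contain $f_{\alpha'}$, so it is orthogonal to $e_{\alpha'}$. By invariance it is orthogonal to $\mf u_1^+$, and hence it is zero. Thus $\mf u_1^-$ is the irreducible $\mf l$-module of highest weight $-\alpha-\theta+\ep_0$. It is therefore a quotient of $L_{\mf k}(-\alpha-\theta)\otimes\C^W$, where $\C^W$ is the natural $\gl(W)$-module. Each of its weights has one of the coordinates $\beta_0,\ldots,\beta_k$ equal to $1$ and the others equal to $0$. The sign condition in (H) follows. By (C2), $\G'=\G(\h',\Pi')$.

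Since $\beta_0\ge0$ on $\mf u^-_1$, the subalgebra $\G''\cap\mf u^-$ is generated by $\G''\cap\mf u^-_1$. The latter is the image of $L_{\mf k}(-\alpha-\theta)\otimes\C^k$. It is generated over $\mf k\oplus\gl(k)$ by the even vector $f''=[E_{10},f_{\alpha'}]$, which is nonzero because $[E_{01},f'']=f_{\alpha'}$. The same holds for $\mf u^+$ and $e''=[E_{01},e_{\alpha'}]$. These two vectors span the root spaces of $\mp\alpha''$, where $\alpha''=\alpha+\theta-\ep_1$. After rescaling we have $[e'',f'']=h_{\alpha''}$.

Let $\Pi''$ consist of $\Pi\setminus\{\alpha\}$, $\alpha''$ and the new tail roots. A difference of two distinct elements of $\Pi''$ is not a root of $\DG$, so the remaining relations of Subsection~\ref{sub:con} hold. The form is nondegenerate on $\G''$. By (C1), $\G''$ is the contragredient Lie superalgebra with simple roots $\Pi''$.

Now apply Proposition~\ref{lift} with all $d_i=0$. The module $\w M_i$ is bounded by $\la^i$. In a weight of $F(M_i)$, the simple roots $\alpha'$ and $\ep_0-\ep_1$ are subtracted from $\la^i$ equally often. So $F(M_i)$ is bounded by $\la^i$ with respect to $\Pi''$. Proposition~\ref{step}(i),(ii) and Lemma~\ref{F}(i) give all the assertions for the root $\alpha$, with the new weight $\mu-p\theta+\ep_1+\cdots+\ep_p$.

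We repeat this for the other odd simple roots. Their coefficients $p_\beta$ have not changed. The root vectors of the earlier tails lie in the even part of the new $\mf k$, so they commute with the later operators $Y_p$.
\end{proof}

\section{Trigonometric super KZ equations}\label{sec:trig}

Let $\G$ be classical or contragredient, with modules $M_i$ as in Section~\ref{sec:KZ}. Assume also that no $z_i$ vanishes on $U$. Put $\Omega_-=\frac12\Omega_\h+\sum_sx^s\otimes x_s$. For $\gamma\in\h^*$, the trigonometric (super) KZ equations are
\begin{equation}\label{TKZ}
\kappa z_i\frac{\partial\psi}{\partial z_i}=\Big(\sum_{j\ne i}\Big(\frac{z_i\,\Omega^{(ij)}}{z_i-z_j}-\Omega_-^{(ij)}\Big)+h_\gamma^{(i)}\Big)\psi,\qquad i=1,\ldots,\ell.
\end{equation}
These are the equations of \cite[Section 4]{CaL} with $\mathbf h=h_\gamma$. Let $\mathrm{TKZ}(M_\mu,\gamma)$ be the space of all their solutions of weight $\mu$.

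We reduce \eqref{TKZ} to \eqref{KZ} by the standard device of adding a point $z_0=0$ (see \cite[Section 3.8]{EFK}). Placing a dual Verma module at that point avoids any genericity assumption.

Choose $\rho$ with $2(\rho,\alpha)=(\alpha,\alpha)$ for all simple roots $\alpha$. The Casimir operator $\mathbf c=\mathbf c_\h+2h_\rho+2\sum_sx^sx_s$ commutes with $\G$, where $\mathbf c_\h$ acts on vectors of weight $\nu$ by $(\nu,\nu)$. Let $\nabla(\la)$ be the dual Verma module. It is the sum of the weight spaces of the module coinduced from the weight $\la$ of the opposite Borel subalgebra. Let $\pi:\nabla(\la)\otimes M\to M$ be induced by the projection of $\nabla(\la)$ to its highest weight line.

\begin{lem}\label{point}
Let $\la=\gamma-\rho-\mu/2$. The map
\[
\Psi\longmapsto\prod_{i=1}^\ell z_i^{\mathbf c^{(i)}/2\kappa}\ \pi\Psi(0,z_1,\ldots,z_\ell)
\]
is an isomorphism from $\KZ\big((\nabla(\la)\otimes M)^\sing_{\la+\mu}\big)$ to $\mathrm{TKZ}(M_\mu,\gamma)$. Here $\Psi$ is defined on $\{(t,z_1+t,\ldots,z_\ell+t)\mid t\in\C,\ z\in U\}$.
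\end{lem}

\begin{proof}
As an $\n^+$-module, $\nabla(\la)$ is the graded dual of $U(\n^+)$. So singular vectors of weight $\la+\mu$ correspond to $\n^+$-maps $U(\n^+)\to M$ sending $1$ into $M_\mu$. Thus $\pi$ restricts to a bijection $(\nabla(\la)\otimes M)^\sing_{\la+\mu}\to M_\mu$.

Let $v$ be such a singular vector. We have $\pi x^{s(0)}=0$ and $x_s^{(0)}v=-\sum_{j\ge1}x_s^{(j)}v$. Therefore
\[
\pi\Omega^{(0i)}v=\Big(h_\la^{(i)}-\sum_s\sum_{j=1}^\ell x^{s(i)}x_s^{(j)}\Big)\pi v.
\]
On $M_\mu$, the terms of the double sum with $j\ne i$ add up to
\[
\sum_{j\ne i}\Omega_-^{(ij)}-\tfrac12h_\mu^{(i)}+\tfrac12\mathbf c_\h^{(i)},
\]
and the terms with $j=i$ add up to $\frac12\mathbf c^{(i)}-\frac12\mathbf c_\h^{(i)}-h_\rho^{(i)}$. Hence
\[
\pi\Omega^{(0i)}v=\Big(h_\gamma^{(i)}-\sum_{j\ne i}\Omega_-^{(ij)}-\tfrac12\mathbf c^{(i)}\Big)\pi v.
\]

The right-hand sides of \eqref{KZ} add up to zero, so its solutions are translation invariant. They therefore correspond to the solutions of the equations for $z_1,\ldots,z_\ell$ at $z_0=0$. Multiply the $i$th of these equations by $z_i$ and apply $\pi$. The result is \eqref{TKZ} with an extra term $-\frac12\mathbf c^{(i)}$. The operators $\mathbf c^{(i)}$ commute with all the coefficients, so the factor $\prod_iz_i^{\mathbf c^{(i)}/2\kappa}$ removes this term.
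\end{proof}

\begin{thm}\label{trig}
Let $\gamma\in\h^*$ be arbitrary, and let $\mu$ be a weight of $M$.
\begin{itemize}
\item[(i)] If $\G$ is classical, then $\mathrm{TKZ}(M_\mu,\gamma)$ is explicitly isomorphic to a space of solutions of the KZ equations in $\ell+1$ points for a classical Lie algebra of the same type. This space is as described in Corollary~\ref{anyBorel}. If $\gamma-\rho+\mu/2$ satisfies \eqref{D}, it can be taken to be the full space of singular solutions of one weight.
\item[(ii)] If $\G$ is contragredient, then $\mathrm{TKZ}(M_\mu,\gamma)$ is explicitly isomorphic to the full space of singular solutions of one weight of the KZ equations in $\ell+1$ points for a contragredient Lie algebra.
\end{itemize}
\end{thm}

\begin{proof}
The module $\nabla(\la)$ is bounded by $\la$, and it lies in $\OO(I)$ in the classical case. By Lemma~\ref{point}, it suffices to apply Corollary~\ref{anyBorel}, Theorem~\ref{sing} and Theorem~\ref{contra} to the modules $\nabla(\la),M_1,\ldots,M_\ell$ and the weight $\la+\mu=\gamma-\rho+\mu/2$.
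\end{proof}

\end{document}
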